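\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fl}{\mathrm{Fl}_{n,q}}

\begin{document}

\title{A short proof of the asymptotics of Laplacian eigenvalues of subspace inclusion graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Fl$ be the complex of flags of non-trivial subspaces of $\FF_q^n$, and let $\Delta$ be its weighted Laplacian in dimension $0$. Lew found the asymptotics, as $q\to\infty$, of all the eigenvalues of $\Delta$, together with their multiplicities.

Here we give a short and elementary proof of this theorem. One identity between averaging operators splits $\Delta$ into blocks whose characteristic polynomials satisfy a three-term recurrence, and the asymptotics are read off from the recurrence.
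\end{abstract}

\section{Introduction}

Fix an integer $n\geq 3$ and a prime power $q$. A \emph{flag} is a chain of subspaces of $\FF_q^n$, all different from $\{0\}$ and $\FF_q^n$. It is \emph{complete} if it has $n-1$ members. The flags are the simplices of a complex $\Fl$, and the \emph{weight} $w(\sigma)$ of a flag $\sigma$ is the number of complete flags that contain it. We give the real cochain spaces $C^i(\Fl)$ the inner products $\langle f,g\rangle=\sum_\sigma w(\sigma)f(\sigma)g(\sigma)$, and we study the \emph{weighted Laplacian}
\[
\Delta=\Delta_0^+(\Fl)=d_0^*d_0,
\]
where $d_0:C^0(\Fl)\to C^1(\Fl)$ is the coboundary operator.

Garland \cite{garland} bounded from below the non-zero eigenvalues of $\Delta$ and of its higher dimensional analogues. Papikian \cite{papikian} conjectured that the number of distinct eigenvalues of these operators is independent of $q$, and that the eigenvalues approach certain integers as $q\to\infty$. Lew \cite{lew} settled the $0$-dimensional case for large $q$ by proving the following much finer statement.

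Write $\binom{n}{k}_q$ for the number of $k$-dimensional subspaces of $\FF_q^n$, and put
\[
h_k=\binom{n}{k}_q-\binom{n}{k-1}_q .
\]
For $1\leq k<n/2$, put $\alpha(k)=\min\{k/2,1\}$ and
\[
\mathcal{J}_k=\left\{\pm2\cos\left(\frac{j\pi}{n-2k+2}\right):\,1\leq j\leq\left\lfloor\frac{n-2k+1}{2}\right\rfloor\right\}.
\]
Given $C>0$, let $\mathcal{D}_k$ be the family of real intervals defined by
\begin{equation}\label{eq:int1}
\left|\lambda-\left(n-2+\zeta q^{-k/2}\right)\right|\leq Cq^{-k/2-\alpha(k)},
\end{equation}
one for each $\zeta\in\mathcal{J}_k$, together with, when $n$ is even, the interval defined by
\begin{equation}\label{eq:int2}
\left|\lambda-\left(n-2+\frac{2(n-2k)}{n-2k+2}\,q^{-k}\right)\right|\leq Cq^{-k-1}.
\end{equation}

\begin{theorem}[Lew \cite{lew}]\label{thm:main}
Let $n\geq3$.
\begin{enumerate}
\item For every prime power $q$, the numbers $0$ and $n-1$ are eigenvalues of $\Delta$, of multiplicities $1$ and $n-2$ respectively. For even $n$, so is $n-2$, with multiplicity $h_{n/2}$.
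\item There are $C=C(n)>0$ and $q_0(n)$ with the following property. For every prime power $q\geq q_0(n)$, the intervals of all the families $\mathcal{D}_k$, $1\leq k<n/2$, are pairwise disjoint. Each interval of $\mathcal{D}_k$ contains exactly one eigenvalue of $\Delta$, and its multiplicity is $h_k$.
\end{enumerate}
\end{theorem}

For $q\geq q_0(n)$ this is the whole spectrum, so $\Delta$ then has exactly $\lfloor n^2/4\rfloor+2$ distinct eigenvalues.

Two later papers are close to this result. Vollrath \cite{vollrath} treated Papikian's conjecture in all dimensions. His main theorem gives the limits of the eigenvalues and a bound on their number, rather than rates and multiplicities. Lavi \cite{lavi} used representation theory to reduce the unweighted adjacency matrix of the inclusion graph, also over finite chain rings, to explicit symmetric blocks, which simplify those of \cite{lew}.

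Our purpose is to give a simpler proof of Theorem \ref{thm:main}. As in \cite{lew}, there are two steps. The first is a block decomposition of $\Delta$. Put
\[
[i]=\frac{q^i-1}{q-1},\qquad \theta_i=[i]\,[n+1-i],
\]
and let $J$ denote an all-ones matrix.

\begin{theorem}\label{thm:blocks}
In a suitable basis, $\Delta$ is block diagonal. It has one block $L_0=(n-1)I-J$ of order $n-1$ and, for each $1\leq k\leq n/2$, it has $h_k$ copies of the block $L_k$ of order $m=n-2k+1$ given by
\[
(L_k)_{ij}=\begin{cases}
n-2&\text{if } i=j,\\
-1&\text{if } i>j,\\
-a_ia_{i+1}\cdots a_{j-1}&\text{if } i<j,
\end{cases}
\qquad\text{where}\quad a_j=1-\frac{\theta_k}{\theta_{k+j}}.
\]
\end{theorem}

In \cite{lew} the blocks are obtained from Kantor's theorem on the rank of inclusion matrices and Carlitz's inversion formula, and their entries involve alternating sums that must then be estimated. We use only operators that average over adjacent dimensions, and one identity between them (Lemma \ref{lem:comm}).

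The second step is to locate the eigenvalues of $L_k$, and here lies the main simplification. One row operation and one column operation give a three-term recurrence for the characteristic polynomial (Lemma \ref{lem:rec}), and both \eqref{eq:int1} and \eqref{eq:int2} follow from it by induction and the intermediate value theorem. This replaces the analysis of the individual coefficients in \cite{lew}, which requires classifying and counting the permutations of least displacement with a given number of fixed points.

\begin{remarks}\
\begin{enumerate}
\item The orders and multiplicities of the blocks, and the two changes of variable and limit polynomials in Lemma \ref{lem:asym}, are those of \cite{lew}.
\item Decomposing the functions on the subspace lattice by up and down operators is a classical method, see Stanley \cite{stanley} and Terwilliger \cite{terwilliger}. Proposition \ref{prop:chains} is a version of \cite[Theorem 2.1]{srinivasan}, which Srinivasan applies to the Laplacian of the Hasse diagram. We include a full proof.
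\item Up to a diagonal similarity, $(n-1)I-L_k$ is a single-pair matrix in the sense of Gantmacher and Krein \cite{gk}. Lemma \ref{lem:rec} reflects the classical fact that such matrices have tridiagonal inverses. Equal parameters $a_j$ would give the matrix of Kac, Murdock and Szeg\H{o} \cite{kms}.
\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} records some basic formulas, and Section \ref{sec:ops} introduces the averaging operators. We prove Theorem \ref{thm:blocks} in Section \ref{sec:blocks} and Theorem \ref{thm:main} in Section \ref{sec:spectra}, and we close with some remarks.

\section{Preliminaries}\label{sec:prelim}

Throughout, asymptotic notation refers to $q\to\infty$, and implied constants depend only on $n$.

\subsection{The weighted Laplacian}

The operator $\Delta$ is self-adjoint, so algebraic and geometric multiplicities agree. Taking $g$ to be the indicator of a vertex $V$ in $\langle\Delta f,g\rangle=\langle d_0f,d_0g\rangle$ gives
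\begin{equation}\label{eq:lap}
\Delta f(V)=\sum_{W}\frac{w(\{V,W\})}{w(\{V\})}\bigl(f(V)-f(W)\bigr),
\end{equation}
where $W$ runs over the neighbors of $V$.

\subsection{$q$-Numbers}

An $i$-dimensional subspace of $\FF_q^n$ contains $[i]$ subspaces of dimension $i-1$ and lies in $[n-i]$ subspaces of dimension $i+1$. Recall also that $\binom{n}{i}_q=\binom{n}{n-i}_q$, and that $h_k>0$ for $0\leq k\leq n/2$.

Let $0\leq k\leq n/2$, $m=n-2k+1$ and $1\leq j<m$. From $(q-1)^2\theta_i=q^{n+1}+1-q^i-q^{n+1-i}$ we get
\[
\theta_{k+j}-\theta_k=q^k[j][m-j]>0.
\]
Hence $\theta_0<\theta_1<\cdots<\theta_{\lfloor n/2\rfloor}$, and the numbers $a_j=1-\theta_k/\theta_{k+j}$ are positive. Since $[i]=q^{i-1}(1+O(q^{-1}))$ for $i\geq1$, we also have
\begin{equation}\label{eq:a}
a_j=\frac{q^k\,[j]\,[m-j]}{[k+j]\,[k+m-j]}=q^{-k}\left(1+O(q^{-1})\right).
\end{equation}

\section{Averaging operators}\label{sec:ops}

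Let $E^i$ be the space of real functions on the $i$-dimensional subspaces of $\FF_q^n$, with $E^i=0$ if $i<0$ or $i>n$. Thus $C^0(\Fl)=E^1\oplus\cdots\oplus E^{n-1}$. Define $U:E^i\to E^{i+1}$ and $D:E^i\to E^{i-1}$ as follows: $Uf(V)$ is the average of $f$ over the $i$-dimensional subspaces of $V$, and $Df(V)$ is the average of $f$ over the $i$-dimensional subspaces containing $V$.

\begin{lemma}\label{lem:lap}
For $1\leq j\leq n-1$ and $f\in E^j$,
\[
\Delta f=(n-2)f-\sum_{i=j+1}^{n-1}U^{i-j}f-\sum_{i=1}^{j-1}D^{j-i}f.
\]
\end{lemma}

\begin{proof}
Let $V$ be a vertex of dimension $i$, and let $V_1\subset\cdots\subset V_{n-1}$ be a uniformly random complete flag with $V_i=V$. The ratio in \eqref{eq:lap} is the probability that $W$ belongs to this flag, so
\[
\Delta f(V)=(n-2)f(V)-\sum_{l\neq i}\mathbb{E}f(V_l).
\]
Only $l=j$ can contribute to the sum. The flag can be generated by descending from $V$ and ascending from $V$, one dimension at a time and with uniform choices, because the number of options at each step depends only on the dimension. Therefore $\mathbb{E}f(V_j)$ equals $U^{i-j}f(V)$ if $i>j$, and $D^{j-i}f(V)$ if $i<j$.
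\end{proof}

\begin{lemma}\label{lem:comm}
For $0\leq i<n$, we have $\theta_i(I-UD)=\theta_{i+1}(I-DU)$ on $E^i$.
\end{lemma}

\begin{proof}
Both sides annihilate the constant functions (note that $\theta_0=0$), so it is enough to compare their off-diagonal entries. Let $V\neq W$ have dimension $i$. The $(V,W)$ entry of $UD$ is $1/([i][n-i+1])=1/\theta_i$ if $\dim(V\cap W)=i-1$, and $0$ otherwise. That of $DU$ is $1/([n-i][i+1])=1/\theta_{i+1}$ if $\dim(V+W)=i+1$, and $0$ otherwise. The two conditions are equivalent.
\end{proof}

For each $0\leq k\leq n/2$, the kernel of $D:E^k\to E^{k-1}$ has dimension at least $h_k$. Choose an $h_k$-dimensional subspace $H^k$ of this kernel.

\begin{proposition}\label{prop:chains}
Let $0\leq k\leq n/2$, $m=n-2k+1$ and $v\in H^k$. Then $DU^jv=a_jU^{j-1}v$ for $1\leq j<m$, and $U^mv=0$. Moreover, for $0\leq i\leq n$,
\[
E^i=\bigoplus_{k=0}^{\min\{i,n-i\}}U^{i-k}H^k,
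\]
and in each summand $U^{i-k}$ is injective on $H^k$.
\end{proposition}

\begin{proof}
Let $\Lambda$ act on $E^i$ as $\theta_i(I-UD)$. By Lemma \ref{lem:comm}, on $E^i$ with $i<n$ we have $\Lambda U=\theta_{i+1}U(I-DU)=U\Lambda$. Since $Dv=0$, we have $\Lambda v=\theta_kv$, and hence $\Lambda U^jv=\theta_kU^jv$ for all $j\geq0$. For $1\leq j<m$, Lemma \ref{lem:comm} now gives
\[
\theta_kU^{j-1}v=\theta_{k+j}(I-DU)U^{j-1}v,
\]
that is, $DU^jv=a_jU^{j-1}v$. As $a_1,\ldots,a_{m-1}\neq0$, the map $U^j$ is injective on $H^k$ for $j<m$.

Now fix $i$. The subspaces $U^{i-k}H^k\subset E^i$, for $0\leq k\leq\min\{i,n/2\}$, form a direct sum, because $\Lambda$ acts on them by the distinct scalars $\theta_k$. Those with $k\leq\min\{i,n-i\}$ have dimension $h_k$, and these dimensions add up to $\binom{n}{i}_q=\dim E^i$. So they span $E^i$, and those with $k>n-i$ are zero. For $k\geq1$, the case $i=n-k+1$ gives $U^mv=0$. For $k=0$ this holds because $E^{n+1}=0$.
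\end{proof}

\section{Proof of Theorem \ref{thm:blocks}}\label{sec:blocks}

Choose a basis of each $H^k$, taking the constant function $1$ for $H^0=E^0$. By Proposition \ref{prop:chains}, the vectors $U^{i-k}v$, with $v$ in the basis of $H^k$, $k\leq i\leq n-k$ and $i\neq0,n$, form a basis of $C^0(\Fl)$.

For $k=0$ these are the constant functions $1$ in $E^1,\ldots,E^{n-1}$. Averaging preserves constants, so by Lemma \ref{lem:lap} the matrix of $\Delta$ on their span is $L_0$.

For $k\geq1$ and $v$ in the basis of $H^k$, put $v_j=U^{j-1}v$ for $1\leq j\leq m$. Then $Dv_1=0$, $Uv_m=0$ and $Dv_{j+1}=a_jv_j$, so Lemma \ref{lem:lap} gives
\[
\Delta v_j=(n-2)v_j-\sum_{i=j+1}^{m}v_i-\sum_{i=1}^{j-1}a_i\cdots a_{j-1}v_i.
\]
Thus the matrix of $\Delta$ on the span of $v_1,\ldots,v_m$ is $L_k$. \qed

\section{Spectra of the matrices $L_k$}\label{sec:spectra}

Fix $1\leq k<n/2$, and let $m=n-2k+1\geq2$ and $\alpha=\alpha(k)$. Let $p_j(t)$ be the leading principal minor of order $j$ of
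\[
(n-2+t)I-L_k=\begin{pmatrix}
t&a_1&a_1a_2&\cdots\\
1&t&a_2&\cdots\\
1&1&t&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},
\]
so that $p_0=1$ and $p_1=t$. The eigenvalues of $L_k$ are the numbers $n-2+t$ with $p_m(t)=0$.

\begin{lemma}\label{lem:rec}
For $1\leq j<m$,
\begin{equation}\label{eq:rec}
p_{j+1}=\bigl(t+(t-2)a_j\bigr)\,p_j-a_j(1-t)^2\,p_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
In the determinant $p_{j+1}$, subtract row $j$ from the last row, and then subtract $a_j$ times column $j$ from the last column. The last row and column now vanish outside the bottom right $2\times2$ corner, which is
\[
\begin{pmatrix}t&a_j(1-t)\\ 1-t&t+(t-2)a_j\end{pmatrix}.
\]
Expanding along the last row gives \eqref{eq:rec}.
\end{proof}

Define the Chebyshev polynomials $F_j(s)$ by $F_0=1$, $F_1=s$ and $F_{j+1}=sF_j-F_{j-1}$. They are monic with integer coefficients, and induction gives $F_j(2\cos\phi)\sin\phi=\sin((j+1)\phi)$. So $F_m$ has the $m$ simple roots $2\cos(j\pi/(m+1))$, $1\leq j\leq m$, and $\mathcal{J}_k$ is the set of its non-zero roots.

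\begin{lemma}\label{lem:asym}
Uniformly for $s\in[-2,2]$,
\begin{equation}\label{eq:asym1}
q^{km/2}\,p_m(sq^{-k/2})=F_m(s)+O(q^{-\alpha}),
\end{equation}
and, if $m=2r+1$ is odd,
\begin{equation}\label{eq:asym2}
(-1)^rq^{k(r+1)}\,p_m(sq^{-k})=(r+1)s-2r+O(q^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
First let $t=sq^{-k/2}$ and $P_j=q^{kj/2}p_j(t)$. Then $P_0=1$, $P_1=s$, and by \eqref{eq:a} the recurrence \eqref{eq:rec} becomes
\[
P_{j+1}=\bigl(s+O(q^{-\alpha})\bigr)P_j-\bigl(1+O(q^{-\alpha})\bigr)P_{j-1}.
\]
By induction, $P_j=F_j(s)+O(q^{-\alpha})$ for all $j\leq m$.

Next let $t=sq^{-k}$ and $Q_j=q^{k\lceil j/2\rceil}p_j(t)$, so that $Q_0=1$ and $Q_1=s$. By \eqref{eq:a},
\[
t+(t-2)a_j=q^{-k}\bigl(s-2+O(q^{-1})\bigr),\qquad a_j(1-t)^2=q^{-k}\bigl(1+O(q^{-1})\bigr).
\]
So, for $1\leq i\leq r$, the recurrence becomes
\begin{align*}
Q_{2i}&=O(q^{-k})\,Q_{2i-1}-\bigl(1+O(q^{-1})\bigr)Q_{2i-2},\\
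Q_{2i+1}&=\bigl(s-2+O(q^{-1})\bigr)Q_{2i}-\bigl(1+O(q^{-1})\bigr)Q_{2i-1}.
\end{align*}
By induction, $(-1)^iQ_{2i}=1+O(q^{-1})$ and $(-1)^iQ_{2i+1}=s+i(s-2)+O(q^{-1})$. The case $i=r$ is \eqref{eq:asym2}.
\end{proof}

\begin{proposition}\label{prop:roots}
If $C$ is large enough in terms of $n$, then for all large $q$ each interval of $\mathcal{D}_k$ contains an eigenvalue of $L_k$.
\end{proposition}

\begin{proof}
Both estimates in Lemma \ref{lem:asym} have the form $|g_q-g|\leq Kq^{-\beta}$ on $[-2,2]$, where $g_q$ and $g$ are real polynomials, and $g$, $K$ and $\beta>0$ do not depend on $q$. Let $\zeta\in(-2,2)$ be a simple root of $g$, and let $C>K/|g'(\zeta)|$. As $q\to\infty$,
\[
q^{\beta}g(\zeta\pm Cq^{-\beta})\to\pm Cg'(\zeta).
\]
Hence, for large $q$, the polynomial $g_q$ has opposite signs at the points $\zeta\pm Cq^{-\beta}$, and has a root between them.

For the intervals \eqref{eq:int1}, apply this to \eqref{eq:asym1} with $\zeta\in\mathcal{J}_k$. If $n$ is even, then $m=2r+1$ with $2r=n-2k$. For the interval \eqref{eq:int2}, apply it to \eqref{eq:asym2} with $\zeta=\frac{2r}{r+1}=\frac{2(n-2k)}{n-2k+2}$.
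\end{proof}

We can now prove the asymptotic part of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Fix $C$ so that Proposition \ref{prop:roots} holds for all $1\leq k<n/2$. Each of our intervals has center $n-2+cq^{-e}$ and radius $o(q^{-e})$, for some constants $c\neq0$ and $e>0$. For large $q$, such intervals avoid $0$, $n-2$ and $n-1$, and two of them are disjoint provided that their pairs $(c,e)$ differ. Two pairs could coincide only if
\[
c=\frac{2(n-2k)}{n-2k+2}\in\mathcal{J}_{2k}\quad\text{for some $k\geq1$ with }2k<n/2.
\]
But then $n-2k>2$, so $c$ is a rational number strictly between $1$ and $2$, and cannot be a root of a monic integer polynomial. Thus the intervals are pairwise disjoint for large $q$.

The family $\mathcal{D}_k$ has $n-2k+1$ members, which is the order of $L_k$. By Proposition \ref{prop:roots}, each of them therefore contains exactly one eigenvalue of $L_k$, this eigenvalue is simple, and $L_k$ has no others. The remaining blocks are $L_0$, with eigenvalues $0$ and $n-1$, and, for even $n$, the $1\times1$ block $L_{n/2}=(n-2)$. The claim follows from Theorem \ref{thm:blocks}.
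\end{proof}

The blocks $L_0$ and $L_{n/2}$ supply the eigenvalues in part 1, and we have just seen that for large $q$ no other block adds to their multiplicities. This is also what the argument in \cite{lew} shows. To see that the multiplicities are exact for small $q$ too, and only for this purpose, we use the following classical result.

\begin{theorem}[Bang, Zsigmondy; see \cite{zsigmondy}]\label{thm:zs}
Let $q\geq2$ and $N\geq3$ be integers with $(q,N)\neq(2,6)$. Then some prime divides $q^N-1$ but does not divide $q^i-1$ for any $1\leq i<N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Every vertex contains a line, and any two lines lie in a plane, so $\Fl$ is connected and $\ker\Delta=\ker d_0$ has dimension $1$. The block $L_0$ has the eigenvalue $n-1$ with multiplicity $n-2$, and for even $n$ there are $h_{n/2}$ blocks $(n-2)$. It remains to show, for $1\leq k<n/2$, that $p_m(1)\neq0$, and that $p_m(0)\neq0$ if $n$ is even. The first holds because \eqref{eq:rec} gives $p_m(1)=\prod_{j=1}^{m-1}(1-a_j)>0$.

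For the second, apply Theorem \ref{thm:zs} with $N=k+m=n+1-k$, and call the prime $\ell$. The order of $q$ modulo $\ell$ is $N$, so $\ell>N>m$. Also, $\ell$ divides $\theta_k=[k][N]$ but does not divide $\theta_{k+j}=[k+j][N-j]$ for $1\leq j<m$. So each $a_j$ has denominator prime to $\ell$ and satisfies $a_j\equiv1\pmod{\ell}$. Therefore
\[
p_m(0)\equiv\det(J-I)=(-1)^{m-1}(m-1)\not\equiv0\pmod{\ell}.
\]
In the excluded case $(q,N)=(2,6)$, the pair $(n,k)$ is $(6,1)$ or $(8,3)$. Then $(a_1,\ldots,a_{m-1})$ is $(\frac{10}{31},\frac25,\frac25,\frac{10}{31})$ or $(\frac{8}{155},\frac{8}{155})$, and the same congruences hold with $\ell=3$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:blocks} and the recurrence \eqref{eq:rec} are exact, and give the characteristic polynomial of $\Delta$ for every $q$. They may therefore help with the questions in \cite{lew} that we have not addressed: to make $q_0(n)$ explicit, to decide whether $C(n)$ can be taken independent of $n$, and to decide whether $\Delta$ has $\lfloor n^2/4\rfloor+2$ distinct eigenvalues for all prime powers $q$.

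\end{document}
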